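\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{oss}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Non-isothermal non-Newtonian fluids with viscous heating: steady flows when the viscosity decays exponentially}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the steady creeping flow of an incompressible shear thinning or Newtonian fluid which is driven by its boundary and heated by its own viscous dissipation. The viscosity may decay exponentially with the temperature, as in Nahme's law, so the momentum equation degenerates where the fluid becomes hot. We prove that steady states exist for boundary data of any size. In three dimensions, for power law fluids and with heat convection neglected, we construct a solution whose temperature is H\"older continuous up to the boundary outside a compact set of zero length. In two dimensions we allow heat convection and general stress laws, including Carreau's. There is then no exceptional set, and the temperature is bounded independently of the strength of the convection.
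\end{abstract}

\section{Introduction}

In extrusion, injection moulding and lubrication, much of the heat that changes the viscosity of a fluid is produced by the fluid itself. The usual model combines a shear-dependent stress with the exponential law
\begin{equation}\label{nahme}
\nu(\Theta)=\nu_0e^{-\beta\Theta},\qquad \nu_0,\beta>0,
\end{equation}
and takes the viscous dissipation as heat source (see Refs.~\cite{Nahme,Martin}, and Ref.~\cite{Costa} for magma flows). This creates a feedback: shear produces heat, heat softens the fluid, and the shear concentrates where the fluid is soft. For viscometric flows, which reduce to ordinary differential equations, the outcome is classical \cite{Nahme,Kearsley,Joseph,Martin}. If the pressure gradient or the wall stress is prescribed, there is no steady state beyond a critical load; this is thermal runaway. Couette flow, on the other hand, has a steady state for every wall speed. We ask whether the second statement holds in an arbitrary geometry.

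Let $\Omega\subset\R^d$, $d=2,3$, be a bounded domain. The velocity $u$, the pressure $\pi$ and the temperature $\Theta$ are required to satisfy
\begin{align}
&-\dv S+\nabla\pi=0,\qquad \dv u=0,\qquad S=\nu(\Theta)\tau(\eps(u)) &&\text{in }\Omega,\label{S1}\\
&-\kappa\Delta\Theta+\chi\,u\cdot\nabla\Theta=S\cdot\eps(u) &&\text{in }\Omega,\label{S2}\\
&u=U,\qquad \Theta=\theta &&\text{on }\partial\Omega.\label{S3}
\end{align}
Here $\eps(u)$ is the symmetric gradient, $\tau$ has growth $p-1$ with $p\in(1,2]$, and $\kappa>0$ is the conductivity. The constant $\chi$ measures heat convection, so that the P\'eclet number is proportional to $\chi/\kappa$. Inertia is neglected, as is customary for polymer melts.

The existence theory for such systems rests on a positive lower bound for $\nu$. Under this assumption, steady flows with viscous heating were constructed by Baranger and Mikeli\'c \cite{BM} and by Consiglieri \cite{Cons}; see Ref.~\cite{Wardi} for an iterative method and Refs.~\cite{BFM,ABL} for evolution problems. Grasselli, Parolini, Poiatti and Verani \cite{GPPV} studied existence, regularity and finite element approximation in the shear thinning case with a prescribed heat source. Their analysis also assumes $\nu\ge\nu_1>0$, while their computations use $\nu(\Theta)=e^{-\Theta}$. With a bounded prescribed source this is harmless, because the maximum principle bounds $\Theta$. With viscous heating, an upper bound for $\Theta$ is exactly what is in question. Degenerate coefficients have been treated in the thermistor problem, the scalar analogue of \eqref{S1}--\eqref{S3} (see Refs.~\cite{HRS,Xu} and their references). There one has a maximum principle for the potential, which the Stokes system lacks. To our knowledge, no existence result for large data in a general domain is available when \eqref{nahme} holds.

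The difficulty can be seen from the energy identity, which only bounds $\int e^{-\beta\Theta}|\eps(u)|^p$. To deduce even $\eps(u)\in L^1$ one needs $e^{\beta\Theta/(p-1)}\in L^1$. An $L^1$ bound on the heat source gives this in two dimensions only for small data, and in three dimensions not at all.

We obtain two results, both without any restriction on the size of the data. Theorem~\ref{T3} concerns $d=3$, the power law, the viscosity \eqref{nahme} and $\chi=0$. It gives a steady state which is regular up to the boundary outside a compact set of zero one-dimensional Hausdorff measure. Theorem~\ref{T2} concerns $d=2$, general laws and arbitrary $\chi$. It gives a steady state with continuous temperature, together with an a priori bound. The three-dimensional result is the less complete of the two: we do not know whether the exceptional set is always empty, and we cannot include heat convection.

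The proof of Theorem~\ref{T3} starts from the elementary fact that, in that case, the system is the Euler--Lagrange system of the functional \eqref{J}. For a scalar velocity and $p=2$, this functional is the energy of a map into the hyperbolic plane. We use the blow-up scheme developed for harmonic maps and free discontinuity problems \cite{SU,Luck,DCL,CCI}, and we treat the hot set as a small crack by means of the Korn inequality of Cagnetti, Chambolle and Scardia \cite{CCS}. The main new step is Lemma~\ref{trace}. It shows that velocity traces on suitable spheres are compact in the unweighted trace space, although hot spots may accumulate everywhere. The proof of Theorem~\ref{T2} combines truncation estimates that do not see the drift \cite{Stamp}, exponential integrability in the spirit of Brezis and Merle \cite{BrM}, and Widman's hole filling \cite{Wid}.

Section~\ref{sec2} fixes the assumptions and the notion of solution, and Section~\ref{sec3} states the main results. Section~\ref{sec4} introduces the approximating problems and states the uniform estimates for them. All proofs are in Section~\ref{sec5}. The Appendix collects the tools quoted from the literature and a decay estimate for isothermal flows.

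\section{Notation and functional setting}\label{sec2}

We use the following assumptions.
\begin{description}
\item[(H1)] $\Omega$ is bounded, connected and of class $C^2$; $\theta\in C^2(\partial\Omega)$; $U\in W^{1,\infty}(\R^d)^d$ and $\dv U=0$ in $\Omega$; $p\in(1,2]$.
\item[(H2)] $\nu:\R\to(0,\infty)$ is nonincreasing, and $\nu(s+t)\ge e^{-\beta t}\nu(s)$ for some $\beta>0$ and all $s\in\R$, $t\ge0$.
\item[(H3)] $\tau:\R^{d\times d}_{\rm sym}\to\R^{d\times d}_{\rm sym}$ is continuous and strictly monotone, $\tau(0)=0$, and for some $\tau_1,\tau_2>0$
\[
\tau(A)\cdot A\ge\tau_1(|A|^p-1),\qquad |\tau(A)|\le\tau_2(1+|A|)^{p-1}.
\]
\item[(H4)] $\nu$ is given by \eqref{nahme}, $\tau(A)=|A|^{p-2}A$, and $\chi=0$.
\end{description}
Assumption (H1) allows inflow and outflow. Assumption (H3) covers the power law and the Carreau law, with or without a positive viscosity at infinite shear rate.

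We set $\theta_-=\min\theta$ and $\theta_+=\max\theta$. The harmonic extension $\Theta_0\in C^1(\overline\Omega)$ of $\theta$ is extended to a Lipschitz function on $\R^d$. We write
\[
\vartheta=\Theta-\Theta_0,\qquad w=u-U,
\]
and \emph{both functions are always extended by zero outside $\Omega$}. The space $V^p_{\rm div}$ consists of the divergence free fields in $W_0^{1,p}(\Omega)^d$. A rigid motion is an affine field $c$ with $\eps(c)=0$. We write $B_r=B_r(0)$, $B_r^+=B_r\cap\{y_d>0\}$ and $t_\pm=\max\{\pm t,0\}$.

\begin{defn}\label{def}
Let $\Sigma\subset\overline\Omega$ be compact with $\HH^1(\Sigma)=0$, and let $\Sigma=\emptyset$ if $\chi\ne0$. A triple $(u,\pi,\Theta)$ is a \emph{weak solution with exceptional set $\Sigma$} if
\begin{enumerate}
\item $\vartheta\in H_0^1(\Omega)\cap C(\R^d\setminus\Sigma)$ and $w\in W^{1,p}_{\rm loc}(\R^d\setminus\Sigma)^d$;
\item $\int w\cdot\nabla\zeta=0$ for every $\zeta\in C_c^\infty(\R^d)$ with $\nabla\zeta=0$ near $\Sigma$;
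\item $S=\nu(\Theta)\tau(\eps(u))$ and $\pi$ belong to $L^{p'}(\Omega)$, and $S\cdot\eps(u)\in L^1(\Omega)$;
\item the equations $\dv S=\nabla\pi$ and \eqref{S2} hold in the sense of distributions in all of $\Omega$.
\end{enumerate}
\end{defn}

\begin{oss}
Condition 1 contains the boundary conditions on $\partial\Omega\setminus\Sigma$. Condition 2 says that $\dv u=0$ in $\Omega\setminus\Sigma$ and that $\Sigma$ neither emits nor absorbs fluid. By condition 4, the set $\Sigma\cap\Omega$ carries no force and no heat source. For $\Sigma=\emptyset$ we recover the usual notion of weak solution, with continuous temperature.
\end{oss}

\section{Main theoretical results}\label{sec3}

Under (H4) we define
\begin{equation}\label{J}
\JJ(\vartheta,w)=\int_\Omega\Big(\frac{\kappa\beta}{2}|\nabla\vartheta|^2+\nu_0e^{-\beta(\vartheta+\Theta_0)}|\eps(w+U)|^p\Big)\,dx .
\end{equation}

\begin{thm}\label{T3}
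Let $d=3$ and assume (H1) and (H4). Then \eqref{S1}--\eqref{S3} has a weak solution with a compact exceptional set $\Sigma$ satisfying $\HH^1(\Sigma)=0$. Moreover, $\vartheta\ge0$, $\vartheta\in C^{0,1/8}_{\rm loc}(\R^3\setminus\Sigma)$, and
\begin{equation}\label{minimal}
\JJ(\vartheta,w)\le\JJ(\vartheta',w')\qquad\text{for all }(\vartheta',w')\in H_0^1(\Omega)\times V^p_{\rm div}.
\end{equation}
\end{thm}

\begin{oss}
The set $\Sigma$ contains no curve or surface. The solution thus has no slip surface and no infinitely hot filament, however fast the boundary moves. For $p=2$, the usual Schauder bootstrap shows that it is smooth in $\Omega\setminus\Sigma$.
\end{oss}

\begin{thm}\label{T2}
Let $d=2$, $\chi\in\R$, and assume (H1)--(H3). Then \eqref{S1}--\eqref{S3} has a weak solution with $\Sigma=\emptyset$ and $\Theta\in W^{1,q}(\Omega)$ for some $q>2$. Every weak solution with $\Sigma=\emptyset$ satisfies
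\begin{equation}\label{bound}
\theta_-\le\Theta\le\theta_++K\qquad\text{in }\Omega,
\end{equation}
where $K$ depends only on $\Omega$, $p$, $\tau_1$, $\tau_2$, $\beta$, $\kappa$, $\nu(\theta_-)$, $\theta_+-\theta_-$ and $\|U\|_{W^{1,\infty}}$. In particular, $K$ does not depend on $\chi$.
\end{thm}

\begin{oss}
By \eqref{bound}, one may replace $\nu(s)$ by $\nu(\min\{s,\theta_++K\})$ without changing the set of these solutions. In the plane, the lower bound on $\nu$ assumed in the literature is therefore a conclusion. In both theorems it matters that the flow is driven by the boundary velocity, in view of the nonexistence results recalled in the Introduction. No uniqueness is claimed.
\end{oss}

\section{The approximating problems}\label{sec4}

Fix $\sigma\in(0,1]$. We first consider $d=3$ under (H1) and (H4). Multiplying $\Theta$ by $\beta$ and $u$ by $(\beta\nu_0/\kappa)^{1/p}$, we may assume $\kappa=\beta=\nu_0=1$. Set $\nu_\sigma(s)=e^{-s}+\sigma$, so that
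\begin{equation}\label{ratio}
e^{-t_+}\le\frac{\nu_\sigma(s+t)}{\nu_\sigma(s)}\le e^{t_-}\qquad\text{for all }s,t\in\R.
\end{equation}
Let $\JJ_\sigma$ be the functional \eqref{J} with $\nu_\sigma$ in place of the exponential.

\begin{prop}\label{Pmin}
The functional $\JJ_\sigma$ has a minimizer in $H_0^1(\Omega)\times V^p_{\rm div}$. Every minimizer satisfies $\vartheta_\sigma\ge0$ and, with $S_\sigma=\nu_\sigma(\Theta_\sigma)\tau(\eps(u_\sigma))$ and a suitable pressure,
\begin{equation}\label{EL}
-\Delta\vartheta_\sigma=e^{-\Theta_\sigma}|\eps(u_\sigma)|^p,\qquad \dv S_\sigma=\nabla\pi_\sigma\qquad\text{in }\mathcal D'(\Omega).
\end{equation}
The quantities $\JJ_\sigma(\vartheta_\sigma,w_\sigma)$, $\|S_\sigma\|_{L^{p'}}$ and $\|\pi_\sigma\|_{L^{p'}}$ are bounded independently of $\sigma$.
\end{prop}

For a minimizer we introduce
\begin{gather*}
e_\sigma=1+\tfrac12|\nabla\vartheta_\sigma|^2+\one_\Omega\,\nu_\sigma(\Theta_\sigma)|\eps(u_\sigma)|^p,\\
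J(x,r)=\frac1r\int_{B_r(x)}e_\sigma,\qquad O(x,r)=\frac1{|B_r|}\int_{B_r(x)}|\vartheta_\sigma-(\vartheta_\sigma)_{x,r}|,
\end{gather*}
where $(\cdot)_{x,r}$ is the mean over $B_r(x)$. We call a ball $B_r(x)$ \emph{admissible} if $B_r(x)\subset\Omega$ or $x\in\partial\Omega$. The next estimate is the core of the three-dimensional proof. The scaled energy has to be bounded, but it need not be small.

\begin{prop}\label{Pdecay}
There is $C_0=C_0(p)$ with the following property. For all $\Lambda\ge1$ and $\lambda\in(0,1/4)$ there is $\delta>0$, independent of $\sigma$ and of the minimizer, such that if $B_r(x)$ is admissible, $r\le\delta$, $J(x,r)\le\Lambda$ and $O(x,r)\le\delta$, then
\[
J(x,\lambda r)\le C_0\lambda^{1/2}J(x,r)+\delta^{-1}r^2 .
\]
\end{prop}

For $d=2$, under (H1)--(H3), we keep the viscosity and truncate the source. That is, we replace \eqref{S2} by
\begin{equation}\label{heatf}
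-\kappa\Delta\Theta+\chi\,u\cdot\nabla\Theta=f .
\end{equation}

\begin{prop}\label{Pex2}
There is a weak solution of \eqref{S1}, \eqref{S3}, \eqref{heatf} with $f=\min\{S\cdot\eps(u),1/\sigma\}$, $w\in V^p_{\rm div}$ and $\vartheta\in H_0^1(\Omega)\cap C(\overline\Omega)$.
\end{prop}

\begin{prop}\label{Pbound}
Let $w\in V^p_{\rm div}$ and $\vartheta\in H_0^1(\Omega)\cap C(\overline\Omega)$ solve \eqref{S1} and \eqref{heatf} with some $f$ such that $0\le f\le S\cdot\eps(u)$. Let $\mm$ be the measure $\one_\Omega\,\nu(\Theta)(1+|\eps(u)|^p)\,dx$. Then \eqref{bound} holds, and
\begin{equation}\label{morrey2}
\mm(B_r(x))\le Kr^\alpha\qquad\text{for all }x\in\R^2,\ r>0.
\end{equation}
The constants $K$ and $\alpha\in(0,2)$ depend only on the quantities listed in Theorem~\ref{T2}.
\end{prop}

\section{Proofs of the main theoretical results}\label{sec5}

\subsection{Proof of Theorem \ref{T3}}

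We take Propositions~\ref{Pmin} and~\ref{Pdecay} for granted; they are proved in Section~\ref{proofs4}.

\begin{lemma}\label{epsreg}
There are $\delta_*>0$ and $C$, independent of $\sigma$, such that if $x\in\overline\Omega$ and $J(x,r)\le\delta_*$, then the $C^{0,1/8}$ seminorm of $\vartheta_\sigma$ in $B_{r/32}(x)$ is at most $Cr^{-1/8}$.
\end{lemma}

\begin{proof}
Fix $\lambda$ with $C_0\lambda^{1/2}\le\frac12\lambda^{1/4}$, and take $\Lambda=1$. We have $r^2\le J(x,r)$ and, by Poincar\'e's inequality, $O(x,r)\le CJ(x,r)^{1/2}$. Hence Proposition~\ref{Pdecay} applies to every admissible ball on which $J$ is small enough, and it can be iterated. This gives $\delta_1>0$ such that, if $B_s(y)$ is admissible and $J(y,s)\le\delta_1$, then
\begin{equation}\label{iter}
J(y,\rho)\le C(\rho/s)^{1/4}J(y,s)\qquad\text{for }\rho\le s .
\end{equation}

Let $y\in\overline\Omega\cap B_{r/8}(x)$ and $\ell=\operatorname{dist}(y,\partial\Omega)$. If $\ell\ge r/8$, we apply \eqref{iter} to $B_{r/8}(y)$. Otherwise, let $y_*$ be a nearest boundary point. Applying \eqref{iter} to $B_{r/2}(y_*)\subset B_r(x)$, we find
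\[
J(y,\rho)\le2J(y_*,2\rho)\le C(\rho/r)^{1/4}\delta_*\qquad\text{for }\ell\le\rho\le r/4 .
\]
If $\ell>0$ and $\delta_*$ is small, we then apply \eqref{iter} to $B_\ell(y)$. In all cases $J(y,\rho)\le C(\rho/r)^{1/4}$ for $\rho\le r/8$.

Since $\nabla\vartheta_\sigma=0$ outside $\Omega$, it follows that $\int_{B_\rho(y)}|\nabla\vartheta_\sigma|^2\le C\rho(\rho/r)^{1/4}$ for all $y\in B_{r/16}(x)$ and $\rho\le r/16$. Morrey's Dirichlet growth theorem concludes the proof.
\end{proof}

\paragraph{The exceptional set.}
Choose $\sigma_n\to0$ and minimizers $(\vartheta_n,w_n)$, with scaled quantities $J^{(n)}$ and $O^{(n)}$. Up to a subsequence, $\vartheta_n\rightharpoonup\vartheta\ge0$ in $H_0^1(\Omega)$, $S_n\rightharpoonup S$ and $\pi_n\rightharpoonup\pi$ in $L^{p'}(\Omega)$, and $e_{\sigma_n}dx\overset{*}{\rightharpoonup}\mathsf e$ as Radon measures on $\R^3$. The set
\[
\Sigma=\{x\in\overline\Omega:\ \mathsf e(\overline{B_r(x)})\ge\delta_*r\ \text{ for all }r>0\}
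\]
is compact. If $x\in\overline\Omega\setminus\Sigma$, then $J^{(n)}(x,r)\le\delta_*$ for some $r$ and all large $n$. By Lemma~\ref{epsreg} and the $L^2$ bound, $\vartheta_n\to\vartheta$ locally uniformly in $\R^3\setminus\Sigma$, and $\vartheta\in C^{0,1/8}_{\rm loc}(\R^3\setminus\Sigma)$.

We claim that $\HH^1(\Sigma)=0$. By the standard density theorems (Ref.~\cite{AFP}, Theorem 2.56, and Ref.~\cite{EG}, Section 2.4.3), $\HH^1$-almost every $x\in\overline\Omega$ satisfies
\[
\limsup_{r\to0}r^{-1}\mathsf e(\overline{B_r(x)})<\infty,\qquad \lim_{r\to0}r^{-1}\int_{B_r(x)}|\nabla\vartheta|^2=0 .
\]
Fix such a point and a number $\Lambda\ge1$ larger than the first limit. Choose $\lambda$ with $C_0\lambda^{1/2}\Lambda\le\delta_*/8$, and let $\delta$ be given by Proposition~\ref{Pdecay}. Then choose $r\le\delta$ so small that $B_r(x)$ is admissible, $\delta^{-1}r^2\le\delta_*/8$, $\mathsf e(\overline{B_r(x)})<\Lambda r$, and the mean oscillation of $\vartheta$ on $B_r(x)$ is less than $\delta$.

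For large $n$ we have $J^{(n)}(x,r)\le\Lambda$ and $O^{(n)}(x,r)\le\delta$. Therefore $J^{(n)}(x,\lambda r)\le\delta_*/4$. In the limit, $\mathsf e(\overline{B_{\lambda r/2}(x)})\le\delta_*\lambda r/4$, so $x\notin\Sigma$. The claim follows.

\paragraph{Convergence of the velocities.}
On compact subsets of $\overline\Omega\setminus\Sigma$, the viscosities $\nu_{\sigma_n}(\Theta_n)$ converge uniformly to $e^{-\Theta}>0$. Hence $\eps(w_n)$ is bounded in $L^p_{\rm loc}(\R^3\setminus\Sigma)$. The open set $\R^3\setminus\Sigma$ is connected, because $\HH^2(\Sigma)=0$, and $w_n=0$ outside $\Omega$. Korn's inequality along chains of balls shows that, up to a subsequence, $w_n\rightharpoonup w$ in $W^{1,p}_{\rm loc}(\R^3\setminus\Sigma)$. Condition 2 of Definition~\ref{def} holds for $w_n$, and it passes to the limit.

Let $0\le\zeta\in C_c^\infty(\R^3\setminus\Sigma)$. Testing \eqref{EL} with $\zeta(w_n-w)\in W_0^{1,p}(\Omega)^3$, we obtain
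\[
\int_\Omega\zeta\,S_n\cdot\eps(w_n-w)=-\int_\Omega(S_n-\pi_nI)\cdot\big((w_n-w)\otimes\nabla\zeta\big)\to0 .
\]
Consequently
\[
\int_\Omega\zeta\,\nu_{\sigma_n}(\Theta_n)\big(\tau(\eps(u_n))-\tau(\eps(u))\big)\cdot\eps(u_n-u)\to0 .
\]
By Lemma~\ref{mono}, $\eps(u_n)\to\eps(u)$ in $L^p_{\rm loc}(\overline\Omega\setminus\Sigma)$. Thus $S=e^{-\Theta}\tau(\eps(u))$ almost everywhere, and $\dv S=\nabla\pi$ in $\mathcal D'(\Omega)$. Lower semicontinuity gives
\[
\JJ(\vartheta,w)\le\liminf_n\JJ_{\sigma_n}(\vartheta_n,w_n)\le\lim_n\JJ_{\sigma_n}(\vartheta',w')=\JJ(\vartheta',w').
\]
This is \eqref{minimal}, and it implies $S\cdot\eps(u)\in L^1(\Omega)$.

\paragraph{No heat is left on $\Sigma$.}
By \eqref{EL}, $\mathsf h=-\Delta\vartheta$ is a nonnegative measure in $\Omega$, and it equals $S\cdot\eps(u)\,dx$ on $\Omega\setminus\Sigma$. Let $F\subset\Sigma\cap\Omega$ be compact. Since $\HH^1(F)=0$, there are $\zeta_j\in C_c^\infty(\Omega)$ with $\zeta_j\ge\one_F$ and $\|\nabla\zeta_j\|_{L^2}\to0$. Hence $\mathsf h(F)\le\int\nabla\vartheta\cdot\nabla\zeta_j\to0$. So \eqref{S2} holds in all of $\Omega$, and the proof is complete.\qed

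\subsection{Proof of Theorem \ref{T2}}

Estimate \eqref{bound} is contained in Proposition~\ref{Pbound}. For existence, let $(u_\sigma,\Theta_\sigma)$ be given by Proposition~\ref{Pex2}, with source $f_\sigma$. By \eqref{bound}, the viscosities stay between two positive constants, so $u_\sigma$ is bounded in $W^{1,p}(\Omega)$. By \eqref{morrey2} and Theorem~\ref{adams}, $f_\sigma$ is bounded in $W^{-1,q}(\Omega)$ for some $q>2$. We may decrease $q$ so that $u_\sigma\Theta_\sigma$ is bounded in $L^q(\Omega)$.

Since $\kappa\Delta\Theta_\sigma=\chi\dv(u_\sigma\Theta_\sigma)-f_\sigma$, the temperatures are bounded in $W^{1,q}(\Omega)$. A subsequence therefore converges uniformly as $\sigma\to0$. By \eqref{cont} below, the velocities converge strongly in $W^{1,p}(\Omega)$ to the solution of \eqref{S1} for the limit temperature. Thus $f_\sigma\to S\cdot\eps(u)$ in $L^1(\Omega)$, and the limit is a weak solution. The pressure is given by de Rham's theorem.\qed

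\subsection{Proofs of Section \ref{sec4}}\label{proofs4}

\subsubsection{Proof of Proposition \ref{Pmin}}

By Korn's inequality, a minimizing sequence is bounded in $H_0^1(\Omega)\times V^p_{\rm div}$. The integrand is nonnegative, continuous in $\vartheta$ and convex in the gradients, so the direct method applies. Replacing $\vartheta$ by $\vartheta_+$ strictly lowers $\JJ_\sigma$ unless $\vartheta\ge0$. Smooth variations and de Rham's theorem give \eqref{EL}, with $\|\pi_\sigma\|_{L^{p'}}\le C\|S_\sigma\|_{L^{p'}}$. Finally, the minimum is at most $\JJ_1(0,0)$. Since $\nu_\sigma(\Theta_\sigma)\le e^{-\theta_-}+1$, we also have $|S_\sigma|^{p'}\le C\nu_\sigma(\Theta_\sigma)|\eps(u_\sigma)|^p$.\qed

\subsubsection{Preliminary results for Proposition \ref{Pdecay}}

\paragraph{Korn's inequality away from the hot set.}

\begin{lemma}\label{cold}
Let $B\subset\R^3$ be a ball of radius $\rho$, $v\in W^{1,p}(B)^3$, and $\phi\in H^1(B)$ with mean $\bar\phi$. Set $I=\rho^{-1}\int_B|\nabla\phi|^2$ and $O=|B|^{-1}\int_B|\phi-\bar\phi|$. For every $L>0$ there is $\hat v\in W^{1,p}(B)^3$ such that
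\[
\frac{|\{\hat v\ne v\}|}{|B|}\le C\Big(\frac OL+\Big(\frac{IO}{L^3}\Big)^{3/4}\Big),\qquad
\int_B|\eps(\hat v)|^p\le C\int_{\{\phi\le\bar\phi+2L\}}|\eps(v)|^p ,
\]
where $C=C(p)$.
\end{lemma}

\begin{proof}
We have $|\{\phi>\bar\phi+L\}|\le|B|O/L$. By the coarea formula and the Cauchy--Schwarz inequality, there is $t\in(\bar\phi+L,\bar\phi+2L)$ such that $H=\{\phi>t\}$ has perimeter in $B$ at most
\[
L^{-1}(\rho I)^{1/2}(|B|O/L)^{1/2}=C\rho^2(IO/L^3)^{1/2}.
\]
Apply Corollary~\ref{ccs2} with this set $H$.
\end{proof}

\paragraph{Traces on good spheres.}
Let $\Psi$ be a $C^1$ map with $\|\Psi-\mathrm{id}\|_{C^1(B_2)}\le1/100$, and let $R\in(1/2,2/3)$. Set $\Gamma=\Psi^{-1}(\partial B_R)$, and denote by $\Gamma_\rho$ its $\rho$-neighbourhood.

\begin{lemma}\label{trace}
Let $v\in W^{1,p}(B_1)^3$ and $\|\phi\|_{H^1(B_1)}\le M$. Assume that
\begin{equation}\label{shell}
\int_{\Gamma_\rho}\big(|\nabla\phi|^2+e^{-\phi_+}|\eps(v)|^p\big)\le M\rho\qquad\text{for all }\rho\le1/4 .
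\end{equation}
Then there is a rigid motion $c$ such that
\[
\|(v-c)\circ\Psi^{-1}\|_{W^{s,p}(\partial B_R)}\le C(M,p),\qquad s=1-\frac1{2p}.
\]
\end{lemma}

\begin{proof}
All constants depend only on $M$ and $p$. Let $\rho_j=2^{-j}/16$ for $j\ge0$, and let $f_j(x)$ be the mean of $\phi$ over $B_{\rho_j}(x)$.

\emph{Step 1: the mean temperature grows slowly.} We have $|\nabla f_j(x)|^2\le C\rho_j^{-3}\int_{B_{\rho_j}(x)}|\nabla\phi|^2$. By \eqref{shell} and Fubini's theorem,
\[
\sup_\Gamma|\nabla f_j|\le C\rho_j^{-1},\qquad \int_\Gamma|\nabla f_j|^2\,d\HH^2\le C .
\]
The trace theorem gives $\|f_j\|_{L^2(\Gamma)}\le C\|\phi\|_{H^1(B_1)}$. So $f_j$ is bounded in $H^1(\Gamma)$. Since $\Gamma$ is two-dimensional, Trudinger's inequality yields $\int_\Gamma e^{16f_j}\le C$. For $x\in\Gamma$ we have $f_j\ge f_j(x)-C$ on $\Gamma\cap B_{\rho_j}(x)$. Hence $\rho_j^2e^{16f_j(x)}\le C$, that is,
\begin{equation}\label{slow}
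e^{f_j(x)}\le C\rho_j^{-1/8}\qquad\text{for all }x\in\Gamma .
\end{equation}

\emph{Step 2: local rigid motions.} For $x\in\Gamma$ define $G_j(x)\ge0$ by
\[
G_j(x)^p=\rho_j^{-3-1/8}\int_{B_{\rho_j}(x)}e^{-\phi_+}|\eps(v)|^p .
\]
By \eqref{shell} and Fubini's theorem, $\int_\Gamma G_j^p\le C\rho_j^{-1/8}$. Thus, with $\gamma=1/(4p)$, the function $g=\sum_j\rho_j^\gamma G_j$ satisfies $\|g\|_{L^p(\Gamma)}\le C$.

Apply Lemma~\ref{cold} in $B_{\rho_j}(x)$. Here $I\le M$ and $O\le C$, so we can fix $L=L(M,p)$ for which $\{\hat v\ne v\}$ fills at most $1/40$ of the ball. By \eqref{slow}, $\int|\eps(\hat v)|^p\le C\rho_j^3G_j(x)^p$. The Korn--Poincar\'e inequality for $\hat v$ and Chebyshev's inequality now give a rigid motion $c_j^x$ such that
\begin{equation}\label{most}
|v-c_j^x|\le C\rho_jG_j(x)\qquad\text{on at least }19/20\text{ of }B_{\rho_j}(x).
\end{equation}

Let $x,y\in\Gamma$ with $|x-y|\le\rho_j/2$. Then $B_{\rho_{j+1}}(y)\subset B_{\rho_j}(x)$, and the estimates \eqref{most} for $c_j^x$ and $c_{j+1}^y$ both hold on at least half of the smaller ball. An affine map is controlled by its values on half of a ball. Therefore
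\begin{equation}\label{chain}
\sup_{B_{\rho_j}(x)}|c_j^x-c_{j+1}^y|+\rho_j|\nabla c_j^x-\nabla c_{j+1}^y|\le C\rho_j\big(G_j(x)+G_{j+1}(y)\big).
\end{equation}

\emph{Step 3: a pointwise inequality.} The functions $G_0$ and $G_1$ are bounded by $C$. Using \eqref{chain} along a finite chain in $\Gamma$, we see that all the $c_0^x$ lie within distance $C$ of one rigid motion $c$. Subtracting it, we assume $c=0$.

For $\HH^2$-almost every $x\in\Gamma$, the value $g(x)$ is finite and $x$ is a Lebesgue point of $v$, at which the Lebesgue value equals the trace. For such $x$, \eqref{most} shows that $c_j^x(x)\to v(x)$. Summing \eqref{chain} with $y=x$ and using $G_j\le\rho_j^{-\gamma}g$, we get
\[
|v(x)-c_j^x(x)|\le C\rho_j^{1-\gamma}g(x),\qquad |\nabla c_j^x|\le C\rho_j^{-\gamma}(1+g(x)).
\]
In particular $|v(x)|\le C(1+g(x))$. If $\rho_j/4<|x-y|\le\rho_j/2$, we pass from $v(x)$ to $v(y)$ through $c_j^x(x)$, $c_j^x(y)$ and $c_{j+1}^y(y)$. These estimates and \eqref{chain} give
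\[
|v(x)-v(y)|\le C|x-y|^{1-\gamma}\big(1+g(x)+g(y)\big).
\]
For $|x-y|>\rho_0/2$ the same inequality follows from the bound on $|v|$. Since $s<1-\gamma$ and $g$ is bounded in $L^p(\Gamma)$, the Gagliardo seminorm of order $s$ is bounded.
\end{proof}

\subsubsection{Proof of Proposition \ref{Pdecay}}

We argue by contradiction; the value of $C_0$ is fixed at the end. Suppose that, for some $\Lambda$ and $\lambda$, there are parameters $\sigma_n$, minimizers $(\vartheta_n,w_n)$ and admissible balls $B_{r_n}(x_n)$ with $r_n\le1/n$, $O(x_n,r_n)\le1/n$, $J_n:=J(x_n,r_n)\le\Lambda$, and
\begin{equation}\label{contra}
J(x_n,\lambda r_n)>C_0\lambda^{1/2}J_n+nr_n^2 .
\end{equation}
The left-hand side is at most $J_n/\lambda$, so $r_n^2/J_n\to0$. Passing to a subsequence, either all balls lie in $\Omega$ (the interior case) or all centres lie on $\partial\Omega$ (the boundary case).

\emph{Step 1: rescaling.} Write $x=x_n+r_ny$ and $\Omega_n=(\Omega-x_n)/r_n$. In the interior case, set $\Psi_n=\mathrm{id}$ and $t_n=(\vartheta_n)_{x_n,r_n}$. In the boundary case, set $t_n=0$ and rotate the axes so that $\Omega_n\cap B_2=\{y\in B_2:y_3>\varphi_n(y')\}$, where $\varphi_n\to0$ in $C^2$; then set $\Psi_n(y)=(y',y_3-\varphi_n(y'))$. Define
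\begin{gather*}
\bar\nu_n=\nu_{\sigma_n}(t_n+\Theta_0(x_n)),\qquad A_n=\Big(\frac{J_n}{\bar\nu_nr_n^2}\Big)^{1/p},\\
\phi_n(y)=\vartheta_n(x)-t_n,\qquad \psi_n=\frac{\phi_n}{\sqrt{J_n}},\qquad v_n(y)=\frac{w_n(x)}{r_nA_n},\\
a_n(y)=\frac{\nu_{\sigma_n}(\Theta_n(x))}{\bar\nu_n},\qquad F_n(y)=\frac{\eps(U)(x)}{A_n}.
\end{gather*}
Since $\bar\nu_n\le C$, we have $A_n\to\infty$, and so $F_n\to0$ uniformly. By \eqref{ratio},
\begin{equation}\label{an}
e^{-(\phi_n)_+-Cr_n}\le a_n\le e^{(\phi_n)_-+Cr_n}\qquad\text{in }B_1 .
\end{equation}
For measurable $A\subset B_1$ set
\[
\EE_n(A)=\int_{A\cap\Omega_n}\Big(\frac12|\nabla\psi_n|^2+a_n|\eps(v_n)+F_n|^p\Big).
\]
Then $\EE_n(B_1)\le1$, while \eqref{contra} gives
\begin{equation}\label{contra2}
\liminf_n\EE_n(B_\lambda)\ge C_0\lambda^{3/2}.
\end{equation}

Let $o_n=|B_1|^{-1}\int_{B_1}|\phi_n|$. Then $o_n\to0$; in the boundary case this uses that $\phi_n$ vanishes on a fixed portion of $B_1$. We also have
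\begin{equation}\label{lower}
\phi_n\ge-64\,o_n\qquad\text{a.e. in }B_{3/4}.
\end{equation}
In the boundary case this holds because $\phi_n\ge0$. In the interior case $\phi_n$ is superharmonic by \eqref{EL}, so it dominates its means over balls of radius $1/4$.

\emph{Step 2: compactness.} Up to a subsequence, $\psi_n\rightharpoonup\psi$ in $H^1(B_1)$. By \eqref{an}, the functions
\[
g_n=|\nabla\psi_n|^2+e^{-(\phi_n)_+}|\eps(v_n)|^p
\]
are bounded in $L^1(B_1)$. Apply Lemma~\ref{cold} to $\phi_n$ and $v_n$ with $L=1$; here $I\le2\Lambda$ and $O\le2o_n$. We obtain fields $\hat v_n$ with $|\{\hat v_n\ne v_n\}|\to0$ and $\|\eps(\hat v_n)\|_{L^p(B_1)}\le C$.

In the interior case, we subtract the same rigid motion from $v_n$ and $\hat v_n$ so that $\hat v_n$ is bounded in $W^{1,p}(B_1)$. In the boundary case no subtraction is needed, since $\hat v_n$ vanishes on a set whose measure is bounded below. Up to a subsequence, $\hat v_n\rightharpoonup v$ in $W^{1,p}(B_1)$, and hence $v_n\to v$ in measure.

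The sets $N_n=\{\hat v_n=v_n,\ |\phi_n|\le\sqrt{o_n}\}$ satisfy $|B_1\setminus N_n|\to0$. Therefore $\one_{N_n}\eps(v_n)\rightharpoonup\eps(v)$ in $L^p(B_1)$, and in particular $\dv v=0$. Moreover, $a_n\to1$ uniformly on $N_n$ by \eqref{an}. It follows that, for every measurable $A\subset B_1$,
\begin{equation}\label{lsc}
\liminf_n\EE_n(A)\ge\EE(A):=\int_A\Big(\frac12|\nabla\psi|^2+|\eps(v)|^p\Big).
\end{equation}
In the boundary case, $\psi$ and $v$ vanish for $y_3<0$.

\emph{Step 3: choice of a sphere.} Put $\tilde\psi_n=\psi_n\circ\Psi_n^{-1}$ and $\tilde v_n=v_n\circ\Psi_n^{-1}$. Up to a subsequence, these converge to $\psi$ and $v$ almost everywhere in $B_{3/4}$. Consider the maximal function
\[
\mathcal M_n(R)=\sup_{\rho>0}\frac1\rho\int_{\{y\in B_1:\ R-\rho<|\Psi_n(y)|<R+\rho\}}g_n .
\]
The weak $(1,1)$ inequality gives $|\{\mathcal M_n>M\}|\le C/M$. So, for a fixed large $M$, the radii $R\in(1/2,2/3)$ with $\mathcal M_n(R)\le M$ for infinitely many $n$ form a set of positive measure.

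For almost every $R$, the restrictions of our functions to $\partial B_R$ are their traces, they converge $\HH^2$-almost everywhere, and $\int_{\partial B_R}|\nabla\tilde\psi_n|^2\le C\mathcal M_n(R)$. We fix $R$ with all these properties and pass to a subsequence with $\mathcal M_n(R)\le M$. Then $\tilde\psi_n$ is bounded in $H^1(\partial B_R)$.

Since $J_n\le\Lambda$, Lemma~\ref{trace} applies to $\phi_n$ and $v_n$ with a constant independent of $n$. It gives rigid motions $c_n$ such that $(v_n-c_n)\circ\Psi_n^{-1}$ is bounded in $W^{s,p}(\partial B_R)$. Along a subsequence, both this sequence and $\tilde v_n$ converge almost everywhere on the sphere. A nonzero rigid motion vanishes at most on a line, so the $c_n$ are bounded. Since $s>1-1/p$, the compact embeddings give
\begin{equation}\label{strong}
\tilde\psi_n\to\psi\ \text{ in }H^{1/2}(\partial B_R),\qquad \tilde v_n\to v\ \text{ in }W^{1-1/p,p}(\partial B_R).
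\end{equation}

\emph{Step 4: competitors.} Let $D=B_R$ in the interior case and $D=B_R^+$ in the boundary case. Set $D_n=\Psi_n^{-1}(D)\subset\Omega_n\cap B_{3/4}$. Let $X$ be a bounded extension operator from the trace spaces on $\partial B_R$ into $B_R$. In the boundary case, replace $Xh(y)$ by $Xh(y)-Xh(y',-y_3)$. The traces in \eqref{strong} vanish on the lower hemisphere, so the modified operator still extends them from the upper one. Its values vanish on $\{y_3=0\}$.

Take any $k\in\psi+H_0^1(D)$ and any divergence free $z\in v+W_0^{1,p}(D)^3$. On $D_n$ define
\[
k_n=\big(k+X(\tilde\psi_n-\psi)\big)\circ\Psi_n,\qquad z_n'=\big(z+X(\tilde v_n-v)\big)\circ\Psi_n .
\]
These have the same traces on $\partial D_n$ as $\psi_n$ and $v_n$. In particular $\dv z_n'$ has mean zero. By \eqref{strong}, $k_n\circ\Psi_n^{-1}\to k$ in $H^1(D)$ and $z_n'\circ\Psi_n^{-1}\to z$ in $W^{1,p}(D)$. Hence $\|\dv z_n'\|_{L^p(D_n)}\to0$. With the Bogovskii operator $\mathcal B$ of $D$, set
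\[
z_n=z_n'-(\nabla\Psi_n)^{-1}\,\mathcal B\big[(\dv z_n')\circ\Psi_n^{-1}\big]\circ\Psi_n .
\]
Since $\det\nabla\Psi_n=1$, Piola's identity gives $\dv z_n=0$. The correction tends to zero in $W_0^{1,p}(D_n)$, because $\Psi_n$ is bounded in $C^2$.

As temperature competitor we take $\max\{\sqrt{J_n}\,k_n,-64\,o_n\}$. By \eqref{lower}, it has the same trace as $\phi_n$. By \eqref{ratio}, the corresponding viscosity, divided by $\bar\nu_n$, is at most $e^{64o_n+Cr_n}$ throughout $D_n$. The minimality of $(\vartheta_n,w_n)$ therefore yields
\begin{equation}\label{usc}
\limsup_n\EE_n(D_n)\le\int_D\Big(\frac12|\nabla k|^2+|\eps(z)|^p\Big).
\end{equation}

\emph{Step 5: conclusion.} Every compact subset of $D$ lies in $D_n$ for large $n$. So \eqref{lsc} and \eqref{usc} show that $\EE(D)\le1$, that $\psi$ is harmonic in $D$, and that $v$ minimizes $\int_D|\eps(\cdot)|^p$ among divergence free fields with its boundary values.

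Now use \eqref{usc} with $(k,z)=(\psi,v)$, and subtract \eqref{lsc} on compact sets exhausting $D\setminus\overline{B_\lambda}$. As $B_\lambda\cap\Omega_n\subset D_n$, we obtain
\[
\limsup_n\EE_n(B_\lambda)\le\EE(D\cap B_\lambda)\le C_1\lambda^{3/2},\qquad C_1=C_1(p).
\]
The last inequality follows from Lemma~\ref{pstokes} and from the gradient estimate for harmonic functions, after odd reflection in the boundary case. With $C_0=2C_1$, this contradicts \eqref{contra2}.\qed

\subsubsection{Proof of Proposition \ref{Pex2}}

Let $\mathcal K=\{T\in L^2(\Omega):\theta_-\le T\le\theta_++K_\sigma\}$. For $T\in\mathcal K$, the Browder--Minty theorem gives a unique solution $u[T]\in U+V^p_{\rm div}$ of \eqref{S1} with viscosity $\nu(T)$. It is bounded in $W^{1,p}$ uniformly on $\mathcal K$. Suppose $T_j\to T$ in $\mathcal K$, and set $E_j=\eps(u[T_j])$ and $E=\eps(u[T])$. By dominated convergence,
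\[
\int_\Omega\nu(T_j)\big(\tau(E_j)-\tau(E)\big)\cdot(E_j-E)=\int_\Omega\big(\nu(T)-\nu(T_j)\big)\tau(E)\cdot(E_j-E)\to0 .
\]
Lemma~\ref{mono} and Korn's inequality give
\begin{equation}\label{cont}
u[T_j]\to u[T]\qquad\text{in }W^{1,p}(\Omega).
\end{equation}

Since $W^{1,p}(\Omega)\subset L^q(\Omega)$ for some $q>2$, the convective form is bounded and antisymmetric on $H_0^1(\Omega)$. So the linear problem \eqref{heatf}, with velocity $u[T]$, boundary value $\theta$ and source $\min\{\nu(T)\tau(E)\cdot E,1/\sigma\}$, has a unique solution $\Theta[T]\in H^1(\Omega)$. Stampacchia's truncation argument, in which the convective term vanishes, gives $\theta_-\le\Theta[T]\le\theta_++C/\sigma$ with $C=C(\Omega,\kappa)$.

Take $K_\sigma=C/\sigma$. The map $T\mapsto\Theta[T]$ sends $\mathcal K$ into itself, is continuous by \eqref{cont}, and has range bounded in $H^1(\Omega)$. Schauder's theorem gives a fixed point. Finally, $\Delta\Theta\in W^{-1,q}(\Omega)$, so $\Theta\in W^{1,q}(\Omega)\subset C(\overline\Omega)$.\qed

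\subsubsection{Proof of Proposition \ref{Pbound}}

Equation \eqref{heatf} may be tested with bounded functions in $H_0^1(\Omega)$. All test functions used below are functions of $\Theta$, possibly restricted to an open set on whose boundary they vanish. For these the convective term vanishes, which is why no constant depends on $\chi$.

Since $f\ge0$, the minimum principle holds for $\Theta$. In particular $\Theta\ge\theta_-$ and $\nu(\Theta)\le\nu(\theta_-)$. By (H3) and Young's inequality,
\begin{equation}\label{coerc}
\tau(\eps(u))\cdot\eps(w)\ge\frac{\tau_1}2(1+|\eps(u)|^p)-C .
\end{equation}
Testing \eqref{S1} with $w$ thus gives $\mm(\R^2)\le C$. We also have $f\,dx\le C\mm$.

Let $\xi=(\Theta-\theta_+)_+$, extended by zero. Testing with $\min\{(\xi-t)_+,L\}$, we find
\begin{equation}\label{level}
\int_{\{t<\xi<t+L\}}|\nabla\xi|^2\le CL\qquad\text{for all }t\ge0,\ L>0 .
\end{equation}
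On every sufficiently small closed disc, $\xi$ attains its minimum on the boundary circle. If the disc lies in $\Omega$, this is the minimum principle. Otherwise the circle meets $\R^2\setminus\Omega$, where $\xi=0$.

Fix $r\le r_0(\Omega)$ and a point $x$ such that $x\in\partial\Omega$ or $B_{5r}(x)\subset\Omega$. In Steps 1--3 all discs are centred at $x$.

\emph{Step 1: two cold circles.} Let $t=\min_{\overline{B_{5r}}}\xi$ and $\phi=L^{-1}\min\{(\xi-t)_+,L\}$. By \eqref{level}, $\int|\nabla\phi|^2\le C/L$. For $5r<\rho<6r$, the function $\phi$ vanishes somewhere on $\partial B_\rho$. Poincar\'e's inequality, first on these circles and then on $B_{6r}$, gives $\int_{B_{6r}}\phi^2\le Cr^2/L$. The one-dimensional Sobolev inequality then yields
\[
\int_r^{6r}\max_{\partial B_\rho}\phi^2\,d\rho\le\frac{Cr}L .
\]
Fix $L$ large, depending only on the data. There are $\rho_1\in(r,2r)$ and $\rho_2\in(4r,5r)$ such that $\xi<t+L$ on $\partial B_{\rho_1}\cup\partial B_{\rho_2}$.

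Let $A=B_{\rho_2}\setminus\overline{B_{\rho_1}}$, $\eta=(\xi-t-L)_+\one_A$ and $\bar\nu=\nu(\theta_++t)$. Then $\eta$ has compact support in $A\cap\Omega$, and (H2) gives
\begin{equation}\label{twosided}
C^{-1}\bar\nu\,e^{-\beta\eta}\le\nu(\Theta)\le C\bar\nu\qquad\text{in }A\cap\Omega .
\end{equation}

\emph{Step 2: the velocity in the annulus.} Testing with $\min\{(\eta-k)_+,1\}$ gives $\int_{\{k<\eta<k+1\}}|\nabla\eta|^2\le C\mm(A)$. By the embedding $W^{1,1}(\R^2)\subset L^2(\R^2)$ and the Cauchy--Schwarz inequality,
\[
|\{\eta>k+1\}|\le C\,\mm(A)\,|\{\eta>k\}|\qquad\text{for all }k\ge0 .
\]
Set $p_1=(1+p)/2$. There is therefore $\delta_0>0$ such that
\[
\int_Ae^{\beta p_1\eta/(p-p_1)}\le Cr^2\qquad\text{whenever }\mm(A)\le\delta_0 .
\]

Assume $\mm(A)\le\delta_0$, and let $A'=B_{4r}\setminus\overline{B_{2r}}$. H\"older's inequality and \eqref{twosided} give
\[
\Big(r^{-2}\int_{A'}|\eps(w)|^{p_1}\Big)^{p/p_1}\le\frac{C\,\mm(A')}{\bar\nu\,r^2}.
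\]
By the Korn and Sobolev inequalities, there is a rigid motion $c$ with
\begin{equation}\label{wc}
\int_{A'}|w-c|^p\le Cr^p\,\frac{\mm(A')}{\bar\nu}.
\end{equation}
If $x\in\partial\Omega$, then $w$ vanishes on a fixed portion of $A'$, and we can take $c=0$.

\emph{Step 3: hole filling.} Write $w-c=\nabla^\perp\psi$ in $B_{4r}$. If $x\in\partial\Omega$, normalize $\psi$ to vanish on the connected set $B_{4r}\setminus\overline\Omega$. Otherwise, let $\psi$ have mean zero on $A'$. In both cases $\|\psi\|_{L^p(A')}\le Cr\|w-c\|_{L^p(A')}$.

Let $\zeta\in C_c^\infty(B_{4r})$ be a standard cutoff with $\zeta=1$ on $B_{2r}$. Then $\nabla^\perp(\zeta\psi)\in V^p_{\rm div}$, and
\[
|\eps(\nabla^\perp(\zeta\psi))-\zeta\eps(w)|\le C\,\one_{A'}\big(r^{-1}|w-c|+r^{-2}|\psi|\big).
\]
Test \eqref{S1} with this field. Using H\"older's inequality, the upper bound in \eqref{twosided}, and \eqref{wc}, we get
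\[
\int_\Omega\zeta\,S\cdot\eps(w)\le C\,\mm(A')^{1/p'}\Big(\bar\nu\cdot\frac{\mm(A')}{\bar\nu}\Big)^{1/p}=C\,\mm(A').
\]
The unknown level $\bar\nu$ has cancelled. Together with \eqref{coerc}, this gives
\begin{equation}\label{hole}
\mm(B_r)\le C\,\mm(B_{5r}\setminus B_r)+Cr^2 .
\end{equation}
If $\mm(A)>\delta_0$, then \eqref{hole} holds as well, because $\mm(\R^2)\le C$.

Adding $C\mm(B_r)$ to both sides of \eqref{hole} and iterating, we find $\alpha\in(0,2)$ such that
\[
\mm(B_\rho(x))\le C(\rho/r)^\alpha\big(\mm(B_r(x))+r^2\big),\qquad \rho\le r\le r_0,
\]
whenever $x\in\partial\Omega$ or $B_r(x)\subset\Omega$. Combining the two cases as in the proof of Lemma~\ref{epsreg} gives \eqref{morrey2}.

\emph{Step 4: the upper bound.} Let $\omega(k)=\mm(\{\xi>k\})$ for $k\ge0$. By Theorem~\ref{adams} and by \eqref{heatf} tested with $(\xi-k)_+$,
\[
\|(\xi-k)_+\|_{L^4(\mm)}^2\le C\int|\nabla(\xi-k)_+|^2\le C\|(\xi-k)_+\|_{L^4(\mm)}\,\omega(k)^{3/4}.
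\]
Hence $\omega(h)\le C(h-k)^{-4}\omega(k)^3$ for $h>k$. Stampacchia's lemma \cite{Stamp} gives $\omega(K)=0$ for some $K\le C$. Since $\mm$ has positive density in $\Omega$, we conclude that $\xi\le K$.\qed

\section{Appendix}

We first state the results quoted in the proofs. The following one is Theorem 4.1 of Ref.~\cite{CCS}, in the case of a ball. Here $GSBD^p$ is the space of generalized special functions of bounded deformation with approximate symmetric gradient in $L^p$ and jump set $J_v$ of finite area.

\begin{thm}\label{ccs}
Let $B\subset\R^3$ be a ball, $1<p<\infty$ and $v\in GSBD^p(B)$. There are a set $\omega\subset B$ of finite perimeter and $\hat v\in W^{1,p}(B)^3$ such that $\hat v=v$ in $B\setminus\omega$ and
\[
\HH^2(\partial^*\omega)\le C\HH^2(J_v),\qquad \int_B|\eps(\hat v)|^p\le C\int_B|\eps(v)|^p,
\]
where $C=C(p)$.
\end{thm}

Let $v\in W^{1,p}(B)^3$, and let $H\subset B$ have finite perimeter $P(H;B)$ in $B$. Then $v\one_{B\setminus H}\in GSBD^p(B)$, and its jump set has area at most $P(H;B)$. Theorem~\ref{ccs} and the isoperimetric inequality give the form that we use.

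\newtheorem{cor}[thm]{Corollary}
\begin{cor}\label{ccs2}
For such $v$ and $H$ there is $\hat v\in W^{1,p}(B)^3$ with
\[
|\{\hat v\ne v\}|\le|H|+CP(H;B)^{3/2},\qquad \int_B|\eps(\hat v)|^p\le C\int_{B\setminus H}|\eps(v)|^p .
\]
\end{cor}

The next statement is a case of Adams' trace inequality \cite{Adams}.

\begin{thm}\label{adams}
Let $\mm$ be a measure on $\R^2$ satisfying \eqref{morrey2} with $\alpha\in(0,2)$, and let $s=8/(4+\alpha)\in(1,2)$. Then $\|\phi\|_{L^4(\mm)}\le C(K,\alpha)\|\nabla\phi\|_{L^s(\R^2)}$ for all $\phi\in C_c^\infty(\R^2)$.
\end{thm}

We also use a classical property of strictly monotone laws (see, e.g., Ref.~\cite{BMP}, Lemma 5).

\begin{lemma}\label{mono}
Let $\tau$ satisfy (H3), and let $A$ have finite measure. If $E_j,E\in L^p(A)$ and $\int_A(\tau(E_j)-\tau(E))\cdot(E_j-E)\to0$, then $E_j\to E$ in $L^p(A)$.
\end{lemma}

Finally, we prove the decay estimate for the limit problem. It needs only tangential differences, so it holds up to a flat wall for every $p\in(1,2]$.

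\begin{lemma}\label{pstokes}
Let $1<p\le2$, and let $D$ be $B_{1/2}$ or $B_{1/2}^+$ in $\R^3$. Let $v\in W^{1,p}(D)^3$ be divergence free, with $v=0$ on $\{y_3=0\}$ in the second case. Assume that $v$ minimizes $\int_D|\eps(\cdot)|^p$ among divergence free fields with its boundary values, and that $\int_D|\eps(v)|^p\le1$. Then
\[
\int_{D\cap B_\lambda}|\eps(v)|^p\le C(p)\lambda^{3/2}\qquad\text{for all }\lambda\le1/4 .
\]
\end{lemma}

\begin{proof}
After subtracting a rigid motion in the first case, we have $\|v\|_{W^{1,p}(D)}\le C$. There is a pressure $\pi$ such that $T=|\eps(v)|^{p-2}\eps(v)-\pi I$ satisfies $\dv T=0$ in $D$ and $\|T\|_{L^{p'}}\le C$. In the second case, extend $v$ and $T$ by zero for $y_3<0$.

Let $V=|\eps(v)|^{(p-2)/2}\eps(v)$. For horizontal $h$ with $|h|\le1/20$, write $d_hf=f(\cdot+h)-f$. Let $0\le\zeta\in C_c^\infty(B_{2/5})$, and test with $d_{-h}(\zeta d_hv)$. The standard monotonicity inequality for the power law gives
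\begin{equation}\label{dq}
\int\zeta|d_hV|^2\le C\Big|\int T\cdot d_{-h}(d_hv\otimes\nabla\zeta)\Big|\le C|h|\,\|d_hv\|_{W^{1,p}(\operatorname{supp}\zeta)} .
\end{equation}
Taking $\zeta=1$ on $B_{1/3}$, we get $\|d_hV\|_{L^2(B_{1/3})}\le C|h|^{1/2}$. Since $p\le2$,
\[
|d_h\eps(v)|\le C|d_hV|\big(|\eps(v)|+|\eps(v)(\cdot+h)|\big)^{(2-p)/2}.
\]
The H\"older and Korn inequalities thus give $\|d_hv\|_{W^{1,p}(B_{1/3})}\le C|h|^{1/2}$. Using \eqref{dq} again, now with $\zeta$ supported in $B_{1/3}$, we obtain $\|d_hV\|_{L^2(B_{1/4})}\le C|h|^{3/4}$.

Let $f$ be the product of $V$ with a cutoff which is supported in $B_{1/5}$ and equals $1$ on $B_{1/6}$. Then $\|d_hf\|_{L^2(\R^3)}\le C|h|^{3/4}$ for all horizontal $h$. Denote by $f_\rho(y_3)$ the mean of $f(\cdot,y_3)$ over $\{|y'|<\rho\}$. We have
\[
\int_{\{|y'|<\rho\}}|f-f_\rho|^2\le C\rho^{-2}\int_{|h|<2\rho}\|d_hf\|_{L^2}^2\,dh\le C\rho^{3/2}.
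\]
Hence $\|f_\rho-f_{2\rho}\|_{L^2(\R)}\le C\rho^{-1/4}$. Summing over $\rho=2^j\lambda$, $j\ge0$, gives $\|f_\lambda\|_{L^2(\R)}\le C\lambda^{-1/4}$. Therefore $\int_{\{|y'|<\lambda\}}|f|^2\le C\lambda^{3/2}$. As $|V|^2=|\eps(v)|^p$, this proves the claim for $\lambda\le1/6$. For larger $\lambda$ it is trivial.
\end{proof}

\end{document}
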